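# Expressibility in Temporal Logics with Arbitrary Modalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study expressibility in future temporal logic over the natural numbers when the operators may be any LTL-definable modalities. For every finite aperiodic semigroup N, we give an effective characterization of the logic whose operators are the modalities recognized by N. One algorithm thus handles infinitely many fragments of LTL. For unrestricted operator sets no such result is possible: we construct a fixed modality which, together with "next" and "eventually", gives a fragment with undecidable membership. Expressive completeness remains decidable for every finite operator set that includes these two operators.

## 1. Introduction

Which properties can be expressed with a given supply of temporal operators? For linear-time temporal logic (LTL), this question has been answered one operator set at a time. The full logic expresses exactly the ω-regular languages with an aperiodic syntactic semigroup (see [13]). Fragments built from "next" and "eventually" were characterized over finite words in [5, 7]. Over infinite words, Preugschat and Wilke [16] characterized five sets of standard operators in a common framework, with a separate proof for each.

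The standard operators are only a few of the possible ones. Any ω-language can serve as a modality, as in Wolper's extended temporal logic [19]. Examples are "requests and acknowledgements alternate" and "a buffer of size n never overflows or underflows". We address the general question, with three results.

1. If the operators are all the modalities recognized by a finite aperiodic semigroup, expressibility is decidable, uniformly in the semigroup. This covers the fragments {X}, {XF} and {X,F} of [16], and an infinite ascending chain of logics between the last of these and LTL.
2. There is one LTL-definable modality ♯ such that expressibility with X, F and ♯ is undecidable.
3. It is decidable whether a finite set of LTL-definable modalities, together with X and F, has the full power of LTL.

Ésik [6] related logics with arbitrary modalities on finite words to wreath products. This turns expressibility into membership in a wreath product closure, but does not decide it. Classical descriptions of such closures are due to Krohn and Rhodes [9] and Stiffler [17]. Recently, Yang et al. [20] decided which regular languages belong to the wreath product closure of the integers. Their repeated refinement of R-classes, and the closure algorithms for subgroups of free groups in [11], are the nearest relatives of our algorithm. Place and Zeitoun [14] decide a different infinite family of logics, whose modalities constrain the letters between two positions rather than the values of subformulas. Babin and Letunovskii [2] decide expressibility for special classes of automata in the presence of Boolean functions and a delay.

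On the negative side, undecidability results for bases of modal connectives are surveyed in [3]. Kuperberg [10] proved definability undecidable for negation-free first-order logic on words. Our fragment is fixed and has all Boolean connectives as well as X and F. The main obstacle is that X lets a formula rewrite the input of a modality, and so use the modality in unintended ways.

**Outline.** Section 2 contains background, and Section 3 states the results. Sections 4 to 6 prove the characterizations and the undecidability result. Section 7 deals with effectiveness, and Section 8 lists open problems.

## 2. Basic Notation and Background

### 2.1. Temporal Logic with Arbitrary Modalities

We write $u[t,*)$ for the suffix of $u\in A^\omega$ starting at position $t$. The *trace* of a map $f:A^\omega\to B$ on $u$ is the word whose letter at $t$ is $f(u[t,*))$.

A *modality* is a language $K\subseteq B^\omega$ over a finite alphabet. We write $K(f)$ for the set of words on which the trace of $f$ belongs to $K$, and call this trace the *feed* of $K$. An operator with $k$ arguments is the case $B=\{0,1\}^k$. For instance, X is $B1B^\omega$ and F is $B^*1B^\omega$, with $B=\{0,1\}$.

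Let $O$ be a set of modalities. The logic TL[$O$] has letters as atomic formulas, all Boolean connectives, and formulas $K(f)$ for $K\in O$, where $f$ is specified by a tuple of formulas. A map with finite range is *expressible* if the preimage of each value is defined by a formula. An *LTL modality* is a modality that is itself LTL-definable. We use freely that LTL and first-order logic are effectively equivalent [8].

### 2.2. Semigroups

We refer to [13] for the following facts. Let $\mu:A^+\to S$ be a morphism into a finite semigroup. Write $u\approx u'$ if $u=u_0u_1\cdots$ and $u'=u'_0u'_1\cdots$ with $\mu(u_i)=\mu(u'_i)$ for all $i$. The morphism *recognizes* $L\subseteq A^\omega$ if $L$ is closed under $\approx$.

An ω-regular language $L$ is recognized by its syntactic morphism [1], which is computable. It identifies $w$ and $w'$ if, and only if,

$$xwyz^\omega\in L\iff xw'yz^\omega\in L\quad\text{and}\quad x(wy)^\omega\in L\iff x(w'y)^\omega\in L\tag{1}$$

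for all $x,y\in A^*$ and $z\in A^+$. The language is LTL-definable if, and only if, some aperiodic semigroup recognizes it, and then its syntactic semigroup is aperiodic.

Requiring (1) only for nonempty $x$ gives the *strict syntactic morphism*. It is the product of the syntactic morphisms of the languages $a^{-1}L$, $a\in A$, so it recognizes each of them. We regard it as a map onto its image.

We use Green's relations $\mathcal R,\mathcal L,\mathcal J$. In a finite aperiodic semigroup $S$:

- an $\mathcal R$-class and an $\mathcal L$-class of one $\mathcal J$-class meet in exactly one element;
- $s\mathrel{\mathcal J}sx$ implies $s\mathrel{\mathcal R}sx$, and dually;
- $sxs=s$ for all $s$ in the minimal ideal and all $x\in S^1$.

Idempotents $g\ne h$ are *comparable* if $gh=hg=h$. A *left-zero pair* consists of $p\neq q$ with $pq=p$ and $qp=q$. Such elements are idempotent and $\mathcal L$-equivalent. A *flip-flop* is a left-zero pair together with an idempotent that is a two-sided identity for both.

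### 2.3. Principal Runs

Let $S$ be finite and aperiodic, and fix an idempotent $e_J$ in each regular $\mathcal J$-class $J$. A *run* on $y\in S^\omega$ is a sequence $r\in S^\omega$ with $r(t)=y(t)r(t+1)$ for all $t$. Every run eventually stays in one $\mathcal L$-class. The next lemma selects a run, in the spirit of the unique final runs of Carton and Michel [4].

**Lemma 2.1.** *Let $y\in S^\omega$.*

*(a) Among the $\mathcal J$-classes in which runs on $y$ eventually stay, there is a greatest one, $J(y)$. It is regular. Exactly one run, the principal run, eventually stays in the $\mathcal L$-class of $e_{J(y)}$.*

*(b) Let $\kappa(y)$ be the first value of the principal run. Every run on $y$ has the form $t\mapsto\kappa(y[t,*))\,c$ with $c\in S$.*

*(c) $\kappa(y)\mathrel{\mathcal R}y(0)\cdots y(t)$ for all large $t$.*

*(d) Let $\mu:A^+\to S$ be onto, and apply it letter by letter to ω-words. Then $\mu$ recognizes $L$ if, and only if, membership of $u$ in $L$ depends only on $\kappa(\mu(u))$ and $J(\mu(u))$.*

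*Proof.* Write $y[t,t')$ for the product of the corresponding factor. Ramsey's theorem gives $0<t_0<t_1<\cdots$ and an idempotent $e$ with $y[t_i,t_j)=e$ for $i<j$. Let $J$ be the class of $e$, and let $x$ be the element with $e\mathrel{\mathcal R}x\mathrel{\mathcal L}e_J$.

Since $ex=x$, the rule $r_0(t)=y[t,t_i)x$, for any $t_i>t$, defines a run. It has the value $x$ at each $t_i$, so it eventually stays in the $\mathcal L$-class of $e_J$.

Any run $r$ takes some value $q$ at infinitely many $t_i$. Then $q=eq$, so $q=xc$ for some $c\in S$, and $r(t)=r_0(t)c$ for all $t$. In particular $q\le_{\mathcal J}e$. If $q\mathrel{\mathcal L}e_J$, then $q=eq$ gives $q\mathrel{\mathcal R}e$, so $q=x$. This proves (a). It also proves (b), because suffixes of principal runs are principal.

Put $s=y[0,t_0)$. Then $\kappa(y)=sx\mathrel{\mathcal R}se=y[0,t_i)$ for $i\geq1$, which gives (c).

If $u\approx u'$, we can apply Ramsey's theorem to their common sequence of block images and obtain the same $s$ and $e$. So $\kappa$ and $J$ agree. Conversely, there is $x'$ with $xx'=e$ and $x'x=e_J$. Choose a preimage $w_m$ for each $m\in S$. For $y=\mu(u)$ we get

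$$u\approx w_s(w_xw_{x'})^\omega=w_sw_x(w_{x'}w_x)^\omega\approx w_{\kappa(y)}w_{e_J}^\omega .$$

This proves (d). ∎

### 2.4. The Logic of a Semigroup

Let $N$ be a finite aperiodic semigroup. The logic TL[$N$] has the modalities $\{y\in N^\omega: y[1,*)\in K\}$, where $K$ ranges over the languages recognized by the product morphism $N^+\to N$. There are finitely many of them, and all are LTL modalities. Like XF, they are *strict*: they ignore the current position.

The monoid $U_1=\{0,1\}$ gives TL[XF]. The two-element left-zero semigroup $Z$ gives TL[X], and $U_1\times Z$ gives TL[X,F].

## 3. General Approach and Individual Results

### 3.1. The General Approach

Let $\mu:A^+\to M$ be the strict syntactic morphism of $L$. If $N$ has a left-zero pair, let $E$ be the set of idempotents of $M$. Otherwise let $E=\{1\}\subseteq M^1$.

The graph $\Gamma$ has the vertices $(e,s)\in E\times M$ with $es=s$. For each vertex $(f,s)$, each $e\in E$ and each $m\in eMf$, it has an edge labeled $m$ from $(e,ms)$ to $(f,s)$. A *component* is a strongly connected component with all its internal edges.

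Fix a component. Let $\sim_0$ relate its vertices with equal first entries, and let $\sim$ be an equivalence refining $\sim_0$. Two edges are *parallel* if they have the same label, equivalent origins and equivalent ends. A *labeling* for $\sim$ consists of two maps into $N$:

- a map $\lambda$ on edges that is constant on parallel edges;
- a map $\xi$ on vertices with $\xi(v)=\lambda(v,m,v')\,\xi(v')$ for every edge $(v,m,v')$.

If $\xi$ is not constant on some class, we may *split* $\sim$ by intersecting it with the kernel of $\xi$. We say that $N$ *resolves* the component if some sequence of splits leads from $\sim_0$ to equality.

The equivalence represents what a formula can already know about the current vertex. A labeling represents one more application of a modality, fed with this knowledge.

### 3.2. The Results

**Theorem 3.1.** *Given a finite aperiodic semigroup $N$ and an ω-regular language $L$, it is decidable whether $L$ is expressible in* TL[$N$]. *The expressible languages are as follows.*

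| $N$ has | expressible languages |
|---|---|
| no comparable idempotents and no left-zero pair | unions of sets $aA^\omega$ |
| no comparable idempotents, but a left-zero pair | those of TL[X] |
| a flip-flop | those of LTL |
| comparable idempotents, but no flip-flop | those for which $M$ is aperiodic and $N$ resolves every component of $\Gamma$ |

**Theorem 3.2.** *There is an LTL modality ♯ with the following property. Whenever $\{\sharp\}\subseteq O\subseteq\{\mathsf X,\mathsf F,\sharp\}$, the set of LTL formulas expressible in* TL[$O$] *is $\Sigma^0_1$-complete.*

**Theorem 3.3.** *Given a finite set $O$ of LTL modalities, it is decidable whether* TL[X, F, $O$] *expresses all of LTL.*

### 3.3. Proof Techniques

For Theorem 3.1, we translate splits into formulas, and an equivalence that cannot be split into a pair of indistinguishable words. The use of idempotents to handle X comes from the delay theorem [18]; we follow its presentation by marked positions in [15].

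For Theorem 3.2, we build a lock into the modality. On suitable words, a feed is rejected unless it reproduces the data in the input. Behind the lock we place a variant of Post's correspondence problem.

For Theorem 3.3, we separate "until" into two abilities: holding a bit through a long idle stretch, and passing a bit from one event to the preceding one.

## 4. Characterization of the Fragments TL[N]

The last row of the table is the main case.

**Theorem 4.1.** *Let $N$ have comparable idempotents and no flip-flop. The following are equivalent:*

*(A) $L$ is expressible in* TL[$N$].

*(B) $M$ is aperiodic, and $N$ resolves every component of $\Gamma$.*

We first settle the other rows.

**Lemma 4.2.** *If $N$ has comparable idempotents,* TL[$N$] *expresses* XF. *If it has a left-zero pair,* TL[$N$] *expresses* X. *The first three rows of the table are correct.*

*Proof.* By Lemma 2.1(c) and (d), the modalities can determine the eventual $\mathcal R$-class of the prefix products of the feed, taken from the next position on.

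With comparable idempotents $g,h$ as feed letters, this class shows whether $h$ occurs. With a left-zero pair, it shows the first letter. With a flip-flop, it shows the first letter other than the identity, if there is one. In each case the letters used lie in distinct $\mathcal R$-classes. We obtain XF, X and strict until, respectively, and strict until generates LTL.

Suppose there are no comparable idempotents, and let $I$ be the minimal ideal. For an idempotent $e$ and $s\in I$, the idempotent $ese$ equals $e$. So all idempotents lie in $I$. A product of more than $|N|$ factors has a prefix fixed by an idempotent, so it lies in $I$ too. Thus $J(y)=I$, and $\kappa(y)$ depends only on the first $|N|+1$ letters of $y$. Hence TL[$N$] is contained in TL[X]. Without a left-zero pair, $I$ is a single $\mathcal R$-class, so $\kappa$ is constant. ∎

From now on $N$ is as in Theorem 4.1. Call a map $f$ *visible* if both $f$ and $u\mapsto f(u[1,*))$ are expressible. Any function of finitely many visible maps is visible. The truth value of $\mathsf F\psi$ is visible.

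If $h:A^\omega\to N$ is expressible, then the map sending $u$ to $\kappa$ of the trace of $h$ is visible, because $\kappa(y)=y(0)\kappa(y[1,*))$. By Lemma 2.1(b):

> (∗) Every run on the trace of $h$ is the trace of one of $|N|$ visible maps, which depend only on $h$.

**Lemma 4.3.** *There are visible maps with traces $e_t\in E$ and $o_t\in M^1$, and an expressible map with trace $m_t\in e_tMe_{t+1}$, such that the following holds for every $u$. For each run $r$ on $\mu(u)$, the graph $\Gamma$ has a path with vertices $(e_t,s_t)$ and labels $m_t$ such that $r(t)=o_ts_t$.*

*Proof.* If $N$ has no left-zero pair, take $e_t=o_t=1$ and $m_t=\mu(u(t))$.

Otherwise X is available, so all expressible maps are visible. Put $n=|M|+1$. Mark $t$ if some idempotent fixes $\mu(u[t,t+n))$ on the left.

Any interval $[i,i+n)$ contains a marked position. Indeed, $\mu(u[t,i+n))=\mu(u[t',i+n))$ for some $t<t'$ in it, and the idempotent power of $\mu(u[t,t'))$ marks $t'$.

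Let $t^+$ be the first marked position at or after $t$. Let $e_t$ be the first idempotent, in a fixed order, that marks $t^+$. Put

$$o_t=\mu(u[t,t^+)),\qquad m_t=e_t\,\mu(u[t^+,(t+1)^+))\,e_{t+1},$$

where the empty word has image 1. These values depend on a bounded window. For $s_t=r(t^+)$ we have $e_ts_t=s_t$, $\;m_ts_{t+1}=s_t$ and $r(t)=o_ts_t$. ∎

**Lemma 4.4.** *Suppose $N$ resolves every component. There is a finite set $D$ of visible maps such that, for every $u$, every path with first entries $e_t$ and labels $m_t$ is the trace on $u$ of a map in $D$.*

*Proof.* Let $v_0v_1\cdots$ be such a path. It visits components $C_k,\dots,C_1$ in this order, and stays in $C_1$ forever. For $j=1,\dots,k$ we construct a visible map $f_j$ that gives $v_t$ whenever $v_t\in C_1\cup\dots\cup C_j$. The construction depends only on the list of components and on boundedly many constants from $N$. So only finitely many maps arise.

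Suppose $j>1$, and let $b$ be the last position in $C_j$. Let $\psi$ say at $t$ that $(e_t,m_ts)\notin C_1\cup\dots\cup C_{j-1}$, where $s$ is the second entry of $f_{j-1}$ at $t+1$. This formula is true at $b$ and false afterwards. Hence $\mathsf F\psi$ defines $t\le b$, and $\mathsf{XF}\psi$ defines $t<b$. For $j=1$, put $b=\infty$ and let $\psi$ be true.

Fix a sequence of splits that resolves $C_j$. We show that, for each equivalence in it, some visible map gives the class of $v_t$ whenever $v_t\in C_j$. For $\sim_0$ we use $e_t$.

Suppose we have such a map for $\sim$, and the next split uses $(\lambda,\xi)$. Define an expressible feed $y$ as follows.

- For $t<b$, apply $\lambda$ to the label $m_t$ and the classes reported at $t$ and $t+1$. Use a default value if these describe no edge.
- For $t\geq b$, use a constant $n\in N$ with $n\,\xi(v_b)=\xi(v_b)$. The product of $\lambda$ along a cycle through $v_b$ is such a constant.

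The values $\xi(v_t)$ with $v_t\in C_j$ extend to a run on $y$: continue constantly after $b$, and by multiplication to the left. By (∗), a visible map gives these values, and hence the refined class.

The last equivalence is equality. Let $f_j$ use the resulting map where $\mathsf F\psi$ holds, and $f_{j-1}$ elsewhere. ∎

For the converse, fix a formula $\varphi$ of TL[$N$]. List its modal subformulas as $K_1(f_1),\dots,K_h(f_h)$, inner ones first. We associate a cascade of automata with them.

Let $Q$ be the finite set of classes of $N^\omega$ under the equivalence generated by $\approx$. The semigroup $N$ acts on $Q$ by prefixing. Let $\tau_i(u)\in Q^i$ list the classes of the traces of $f_1,\dots,f_i$ on $u$. The modalities are strict, so

$$f_i(au)=\ell_i(a,\tau_{i-1}(u))$$

for some map $\ell_i:A\times Q^{i-1}\to N$. Let letters act on $Q^i$ by $a\cdot(\tau,q)=(a\cdot\tau,\ell_i(a,\tau)q)$. Then $\tau_i(au)=a\cdot\tau_i(u)$. Extend $\ell_i$ to words by

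$$\ell_i(ww',\tau)=\ell_i(w,w'\cdot\tau)\,\ell_i(w',\tau).$$

Write $w\equiv_iw'$ if $\ell_j(w,\cdot)=\ell_j(w',\cdot)$ for all $j\le i$. This is a congruence of finite index on $A^+$, and congruent words act equally on $Q^i$.

**Lemma 4.5.** *If $w\equiv_hw'$, then (1) holds for the language of $\varphi$ and all nonempty $x$.*

*Proof.* Suppose $u$ and $u'$ have factorizations into $\equiv_i$-congruent blocks. We show $\tau_i(u)=\tau_i(u')$ by induction on $i$. By the induction hypothesis, $\tau_{i-1}$ agrees at all corresponding block boundaries. So the traces of $f_i$ have equal products on corresponding blocks, and they lie in the same class. Finally, the truth of $\varphi$ on $au$ depends only on $a$ and $\tau_h(u)$. ∎

**Lemma 4.6.** *Let $\sim$ be an equivalence on a component that refines $\sim_0$ and cannot be split. If $(e,s)\sim(e,s')$ and $s\neq s'$, then there are words $w\equiv_hw'$ with $\mu(w)=s$ and $\mu(w')=s'$.*

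*Proof.* Choose a preimage $w_m$ of each $m\in M$. If $N$ has a left-zero pair, let $z_f$, for $f\in E$, be a power of $w_f$ with $z_fz_f\equiv_hz_f$. Otherwise let $z_1$ be empty.

To an edge labeled $m$, whose endpoints have first entries $f$ and $f'$, assign the word $z_fw_mz_{f'}$. Its image is $m$, and parallel edges get the same word. Write $\langle P\rangle$ for the word of a path $P$ in the component. Fix a vertex $v_0$.

We claim that for each $i$ there is a nonempty loop $Z_i$ at $v_0$ such that

$$\langle PZ_i\rangle\equiv_i\langle P'Z_i\rangle\tag{2}$$

for all paths $P,P'$ to $v_0$ with equivalent origins. Any nonempty loop serves as $Z_0$.

Suppose $Z_{i-1}$ is given, and fix $\tau\in Q^{i-1}$. For a path $P$ from $v$ to $v_0$, put $\sigma(v)=\langle PZ_{i-1}\rangle\cdot\tau$. By (2), this depends only on the class of $v$. For an edge $\varepsilon$ ending in $v'$, put

$$\lambda_\tau(\varepsilon)=\ell_i(\langle\varepsilon\rangle,\sigma(v')).$$

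This map is constant on parallel edges. Extend it multiplicatively to paths. Let $S_v\subseteq N$ be the semigroup of its values on nonempty loops at $v$.

*The semigroup $S_v$ has no left-zero pair.* We need only consider the case that $N$ has one. Let $f$ be the first entry of $v$. The word $\langle PZ_{i-1}\rangle$ begins with $z_f$, so $z_f$ fixes $\sigma(v)$. Therefore $g=\ell_i(z_f,\sigma(v))$ is idempotent. The word of every nonempty loop at $v$ begins and ends with $z_f$, so $g$ is a two-sided identity for $S_v$. A left-zero pair in $S_v$ would thus give a flip-flop in $N$.

It follows that

$$xp=p\qquad\text{for $x\in S_v$ and $p$ in the minimal ideal of $S_v$,}\tag{3}$$

since otherwise $p$ and $xp$ would form a left-zero pair.

For each $\tau$, choose a loop at $v_0$ whose $\lambda_\tau$-value is in the minimal ideal of the corresponding semigroup $S_{v_0}$. Let $Y$ be the concatenation of these loops. Fix $\tau$ again. Then $p=\lambda_\tau(Y)$ lies in that minimal ideal. Define

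$$\xi_\tau(v)=\lambda_\tau(P)\,p\qquad\text{for a path $P$ from $v$ to $v_0$.}$$

To see that this is independent of $P$, take a nonempty path $R$ from $v_0$ to $v$, and an element $q$ of the minimal ideal of $S_v$. By (3) at $v_0$, we have $p=\lambda_\tau(R)\,q\,\lambda_\tau(P)\,p$. For any path $P'$ from $v$ to $v_0$, (3) at $v$ gives

$$\lambda_\tau(P')\,p=\lambda_\tau(P'R)\,q\,\lambda_\tau(P)\,p=q\,\lambda_\tau(P)\,p .$$

The right-hand side does not involve $P'$.

Thus $(\lambda_\tau,\xi_\tau)$ is a labeling. As $\sim$ cannot be split, $\xi_\tau$ is constant on classes. Put $Z_i=YZ_{i-1}$. For a path $P$ from $v$ to $v_0$,

$$\ell_i(\langle PZ_i\rangle,\tau)=\xi_\tau(v)\,\ell_i(\langle Z_{i-1}\rangle,\tau),$$

which depends only on the class of $v$. The levels below $i$ are covered by (2) for $Z_{i-1}$. This proves the claim.

Let $m$ be the second entry of $v_0$, and take paths $P$ and $P'$ from $(e,s)$ and $(e,s')$ to $v_0$. The words $\langle PZ_h\rangle w_m$ and $\langle P'Z_h\rangle w_m$ are as required. ∎

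**Proof of Theorem 4.1.** (A) implies (B): Let $\varphi$ define $L$. Then $L$ is LTL-definable, so $M$ is aperiodic. On any component, split as long as possible. If the result were not equality, Lemma 4.6 would give words $w\equiv_h w'$ with $\mu(w)\neq\mu(w')$. This contradicts Lemma 4.5.

(B) implies (A): By Lemmas 4.3 and 4.4, finitely many visible maps supply all runs on $\mu(u)$, for every $u$. For each of these maps, an always-formula says that its trace is a run. An eventually-always formula says that the trace eventually stays in a given set.

By Lemma 2.1(a), we can therefore express $J(\mu(u))$ and say which maps give the principal run. These maps are visible, so we can also express $\kappa(\mu(u[1,*)))$. Together with $u(0)$, these data determine whether $u[1,*)\in u(0)^{-1}L$, by Lemma 2.1(d). ∎

**Example 4.7.** Let $L_n\subseteq\{a,b,c\}^\omega$ require that, in every prefix, the number of $a$'s minus the number of $b$'s lies in $[0,n]$. Its strict syntactic semigroup $M_n$ is the monoid of partial translations of $\{0,\dots,n\}$ generated by $+1$, $-1$ and the identity. It is aperiodic, and its idempotents commute. Hence a product of such monoids with $Z$ has no flip-flop. Its logic expresses X, F and the corresponding languages $L_n$.

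Now let $N$ be as in Theorem 4.1 and satisfy $x^n=x^{n+1}$, and consider $L_{2n}$. Let $s_i$ be the partial map $i\mapsto0$, and take the component of the vertices $(e,s_i)$. The edges labeled $\mu(a)$ from $(1,s_i)$ to $(1,s_{i+1})$ are parallel for $\sim_0$. So every labeling satisfies $\xi(1,s_i)=x^{2n-i}\xi(1,s_{2n})$ for some $x\in N$, which is constant for $i\le n$. The edges labeled $\mu(b)$ give constancy for $i\ge n$. The parallel edges from $(e,s_i)$ to $(1,s_i)$ labeled $e$ give constancy on the other classes.

Thus $\sim_0$ cannot be split, and $L_{2n}$ is not expressible. Adding factors $M_n$ therefore yields an infinite ascending chain of logics between TL[X,F] and LTL.

## 5. An Undecidable Fragment

We use queue machines. A step of such a machine removes the first letter of the queue, changes the state and appends a word. The step is determined by the state and the removed letter, and the machine stops if no transition applies.

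Fix a machine, with alphabet $\Theta$, and a decidable set $W$ of inputs such that stopping is $\Sigma^0_1$-complete on $W$ and the queue never becomes empty on these inputs. The standard simulation of a universal Turing machine provides this: store the tape cyclically, with a separator that is always appended again (compare [12]).

We prove the following more precise form of Theorem 3.2.

**Theorem 5.1.** *There are an LTL modality ♯ and LTL-definable languages $L_w$, with formulas computable from $w\in W$, for which the following are equivalent:*

*(A) The machine stops on $w$.*

*(B) $L_w$ is expressible in* TL[♯].

*(C) $L_w$ is expressible in* TL[X, F, ♯].

### 5.1. Records

The *data alphabet* $\Sigma$ consists of:

- a delimiter $\triangleright$;
- the *track-1 letters* $\diamond$ and $b_1$, for $b\in\Theta$;
- the *track-2 letters* $b_2$, for $b\in\Theta$;
- one letter for each transition of the machine.

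A *record* is a word over $\Sigma\setminus\{\triangleright\}$. Its two *tracks* are its projections to the track letters, with subscripts omitted. Its *$k$-profile* is the pair of its tracks, each truncated to at most $k$ letters.

A *copy record* consists of pairs $b_1b_2$, then $\diamond$, then further such pairs. It is a *$w$-copy* if its first track begins with $w\diamond$. The tracks of the $w$-copies are exactly the pairs $(w\diamond y,\;wy)$.

A *computation record* consists of a word over $\Theta$ on track 1, then $\diamond$, then one or more blocks. Each block consists of a transition, the letter it removes on track 2, and the word it appends on track 1. The transitions must form a path from the initial state.

These two sets of records are disjoint and first-order definable.

**Lemma 5.2.** *The machine stops on $w\in W$ if, and only if, there is $k$ such that no computation record has the $k$-profile of a $w$-copy.*

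*Proof.* Suppose the machine runs forever. Its first $k$ steps give a computation record with tracks $(w\diamond y,x)$, where $x$ is the prefix of $wy$ of length $k$. This record has the $k$-profile of the copy with tracks $(w\diamond y,wy)$.

Suppose the machine stops after $n$ steps, and put $k=n+|w|+2$. Assume a computation record has the $k$-profile of a $w$-copy. Its tracks then have the form $(w\diamond y,x)$, and $x$ and $wy$ agree after truncation to $n+1$ letters.

Suppose its first $j\le n$ transitions are the true steps on $w$. After them the queue is nonempty, and its head is letter $j+1$ of $wy$. This is also letter $j+1$ of $x$. So the record has a further transition, which is the true next step. By induction, the machine makes $n+1$ steps, a contradiction. ∎

### 5.2. The Lock

Put $d=2|\Sigma|+2$. An *event* is a data letter or one of the *connectors* $c_j$, $0\le j<d/2$. Each event $\sigma$ has a *shift* $\delta(\sigma)\in\mathbb Z_d$ and two *sources* in $\mathbb Z_d$.

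- The connector $c_j$ has shift 1 and sources $2j,2j+1$.
- The data letters have the distinct shifts $3,5,\dots,d-1$, and sources $0,1$.

The *lock graph* has vertex set $\mathbb Z_d$, and an edge labeled $\sigma$ from $h$ to $h+\delta(\sigma)$ for each source $h$ of $\sigma$. It has two properties.

**(L1)** Connectors alone lead from any vertex to any other.

**(L2)** A word of at least two events labels at most one path.

The first holds because the connectors form a cycle through all vertices. For the second, note that the two targets of an event have the form $2j+1,2j+2$. Since $d\geq4$, these are not the two sources of any event.

Let $A=\mathbb Z_d\times(\text{events}\cup\{\square\})$ and $\delta(\square)=0$. Write the letter of $y\in A^\omega$ at $t$ as $(\mathrm{clk}(t),\mathrm{ev}(t))$. Call $y$ *legal* if:

1. $\mathrm{clk}(t+1)=\mathrm{clk}(t)+1+\delta(\mathrm{ev}(t))$ for all $t$;
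2. any two events are more than $d$ positions apart;
3. its sequence of events labels a path in the lock graph.

By (L2), paths for overlapping triples of events fit together. So condition 3 need only be checked on at most three consecutive events. Hence legality is first-order definable, and every violation is witnessed by a finite factor.

A path as in condition 3 gives vertices $h(t)$ with $h(t+1)=h(t)+\delta(\mathrm{ev}(t))$. By condition 1,

$$\mathrm{clk}(t)-h(t)-t\quad\text{is constant in }\mathbb Z_d.\tag{4}$$

We define three LTL modalities. Each of them requires its feed over $A$ to be legal.

- $T$ requires that the feed starts with $\triangleright$, that a further $\triangleright$ occurs, and that the data letters up to the next one form a copy record or a computation record.
- $N_i$, for $i=1,2$, has one extra bit in each feed letter. It requires that the first position carries $\triangleright$ or a track-$i$ letter, that a later track-$i$ letter occurs before any further $\triangleright$, and that the first such letter has bit 1.

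The modality ♯ has an additional selector in its feed, whose value at position 0 chooses among $T,N_1,N_2$. Having ♯ is equivalent to having these three.

Let $L_w$ consist of the words in $T$ whose first record is a $w$-copy.

### 5.3. The Lock Cannot Be Bypassed

Fix an infinite path in the lock graph that contains every finite path infinitely often. Let its vertices be $h_n$ and its labels $\sigma_n$. Define the *$k$-view* of $n$ as follows.

- If $\sigma_n=\triangleright$, it consists of $\triangleright$, the $k$-profile of the following record, and a bit saying whether this record belongs to the union of the copy and computation records.
- If $\sigma_n$ is a track-$i$ letter, it consists of $\sigma_n$ and the next $k$ track-$i$ letters of its record, or all remaining ones if there are fewer.
- Otherwise it is $\sigma_n$.

A view depends only on $\sigma_n$ and on the following data letters up to the next $\triangleright$. By (L1), these letters can follow either edge labeled $\sigma_n$. Hence:

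**(V)** Every view that occurs does so infinitely often with $h_n$ equal to either source of $\sigma_n$.

Given $r$, put $\ell=r+2d$ and construct a word $U$. Place $\sigma_n$ at position $t_n$. Here $t_0=\ell$, and $t_{n+1}-t_n$ is the least integer above $\ell$ congruent to $-\delta(\sigma_n)$ modulo $d$. All other positions carry $\square$.

For a position $t$, let $n(t)$ be least with $t_{n(t)}\geq t$, and put $j(t)=t_{n(t)}-t$. Set $\mathrm{clk}(t)=-j(t)$. Then $U$ is legal, with $h(t)=h_{n(t)}$.

Call a function of positions *$(\rho,k)$-local* if its value at $t$ depends

- only on $j(t)$ modulo $d$, when $j(t)>\rho$;
- only on $j(t)$ and the $k$-view of $n(t)$, when $j(t)\le\rho$.

Locality is preserved when $\rho$ or $k$ increases.

**Lemma 5.3.** *Let $\varphi\in$* TL[X, F, $T,N_1,N_2$] *nest* X *at most $\rho\le r$ times, and the modalities $T,N_1,N_2$ at most $k$ times. Then its truth value on $U$ is $(\rho,k)$-local.*

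*Proof.* We use induction on $\varphi$. Letters are $(0,0)$-local, and Boolean connectives preserve locality.

The operator X increases $\rho$ by one. If $j(t)>0$, then $t+1$ has the same next event. If $t=t_n$, then $j(t+1)\geq\ell$, and its residue is determined by $\sigma_n$.

Every value of a local function occurs infinitely often if it occurs at all. So a formula $\mathsf F\psi$ has the same truth value everywhere.

Now consider $T$ or $N_i$ with a $(\rho,k)$-local feed. Let $y$ be the part of the feed over $A$. Each factor of $y$ is determined by a finite part of the chosen path, so it occurs infinitely often. Hence, if $y$ is illegal, all its suffixes are illegal, and the formula is false everywhere.

Suppose $y$ is legal, with vertices $h'(t)$. Call $t$ *quiet* if $j(t)>\rho$. On quiet positions, $y(t)$ depends only on $j(t)$ modulo $d$. Every gap between events of $U$ contains at least $2d$ consecutive quiet positions. By condition 2, $y$ therefore has no event at a quiet position.

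By condition 1, the clocks of $y$ and $U$ differ by a constant on the quiet positions of one gap. This constant is the same in all gaps, since both clocks depend only on $j(t)$ modulo $d$. Applying (4) to both words, we obtain $\gamma\in\mathbb Z_d$ with

$$h'(t)=h(t)+\gamma\qquad\text{at all quiet positions.}$$

The events of $y$ in $[t_n-\rho,t_n]$ thus label a path from $h_n+\gamma$ to $h_{n+1}+\gamma$. Their sequence depends only on the $k$-view of $n$. By (V), this sequence labels paths from two distinct vertices. By (L2), it has length at most one. It is nonempty because $\delta(\sigma_n)\ne0$.

So this interval contains exactly one event of $y$, at a position $t'_n$, and its shift is $\delta(\sigma_n)$. The event is $\sigma_n$ if $\sigma_n$ is a data letter, and a connector otherwise. Moreover, $t_n-t'_n$ is determined by the $k$-view of $n$.

In particular, $y$ and $U$ have the same sequence of data letters. The modalities can hold only at the positions $t'_n$. There the value of $T$ is given by the view of $n$.

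The value of $N_i$ at $t'_n$ is false unless $\sigma_n$ is $\triangleright$ or a track-$i$ letter and has a next track-$i$ letter $\sigma_{n'}$ in its record. In that case it is the feed bit at $t'_{n'}$, which is determined by the $k$-view of $n'$. The $(k+1)$-view of $n$ determines whether $n'$ exists, and its $k$-view. So the formula is $(\rho,k+1)$-local. ∎

**Proof of Theorem 5.1.** (A) implies (B): Choose $k>|w|$ as in Lemma 5.2. Feed the input itself to the modalities. On words in $T$, nested applications of $N_1$ and $N_2$ read the first $k$ letters of each track of the first record. Such a word is in $L_w$ if, and only if, this $k$-profile is that of a $w$-copy. There are finitely many profiles, so $L_w$ is expressible.

That (B) implies (C) is clear.

(C) implies (A): Suppose the machine does not stop, and let $\varphi$ be any formula. Choose $r$ and $k$ bounding its nesting depths, and construct $U$. By Lemma 5.2, some $w$-copy and some computation record have the same $k$-profile. Both occur in $U$ between consecutive delimiters, by (L1). Their opening delimiters have the same $k$-view.

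By Lemma 5.3, $\varphi$ has the same value on the two suffixes of $U$ that start there. Exactly one of them belongs to $L_w$. So $\varphi$ does not define $L_w$. ∎

## 6. Characterization of the Complete Operator Sets

A *scheme* over $B$ consists of letters $c,c'$ and nonempty words $w_{ij}$ and $y_i$, for $i,j\in\{0,1\}$. We use schemes in two *modes*. The set $T_i$ consists of the words

$$c^{n_0}w_{i_0i_1}c^{n_1}w_{i_1i_2}\cdots\qquad\text{(infinite mode)},$$

$$c^{n_0}w_{i_0i_1}\cdots c^{n_{m-1}}w_{i_{m-1}i_m}c^{n_m}y_{i_m}c'^{\,\omega},\quad m\geq0\qquad\text{(finite mode)},$$

with $i_0=i$ and arbitrary exponents. In a given mode, a modality $K\subseteq B^\omega$

- *holds a bit* if, for some scheme, $T_1\subseteq K$ and $T_0\cap K=\emptyset$;
- *passes a bit* if, for some scheme in which $w_{ij}=w_i$ does not depend on $j$, and some common nonempty suffix $x$ of $w_0$ and $w_1$, we have $xT_1\subseteq K$ and $xT_0\cap K=\emptyset$.

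Exchanging the indices 0 and 1 shows that both properties are invariant under complementing $K$.

**Theorem 6.1.** *For a finite set $O$ of LTL modalities, the following are equivalent:*

*(A)* TL[X, F, $O$] *expresses all of LTL.*

*(B) In each of the two modes, some member of $O$ holds a bit and some member of $O$ passes a bit.*

*Proof.* By substitution, (A) is equivalent to the expressibility of $L=\square^*a_1\{\square,a_0,a_1\}^\omega$.

(B) implies (A): Let $\ell$ exceed the lengths of all words in the four schemes. Call $t$ a *trigger with bit $i$* if $u[t,*)$ begins with $\square^\ell a_i$. Triggers are more than $\ell$ positions apart. Use the infinite mode if there are infinitely many triggers, and the finite mode otherwise. This distinction and the feeds below are expressible with X, F and the formulas already constructed.

First feed the passing modality. For each trigger $t$ with bit $i$, write $w_i$ so that it ends at $t$, and write $c$ elsewhere. In the finite mode, write $y_i$ for the last trigger and $c'$ after it. At position $t-|x|+1$, the modality gives the bit $j$ of the next trigger, if there is one.

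Now feed the holding modality, using its own scheme. Write $w_{ij}$ so that it ends at $t-\ell$. The positions concerned can read $i$ and $j$ by iterating X. Again, write $c$ elsewhere, and in the finite mode use $y_i$ for the last trigger and $c'$ after that word. The written words do not overlap.

Suppose the next letter other than $\square$ is $a_i$ and is more than $3\ell$ positions away. Then the feed from the current position lies in $T_i$, so the modality gives $i$. A nearer such letter is found with X, and F detects that there is none. Hence $L$ is expressible.

(A) implies (B): Let $\varphi$ define $L$, and fix a mode. Let $\theta$ be a morphism into a finite aperiodic semigroup that recognizes all subformulas of $\varphi$. Choose $z=\square^n$, $n\geq1$, with $\theta(z\square)=\theta(z)$.

Let $v$ be a product of the words $za_0z$ and $za_1z$ whose image is in the minimal ideal of the semigroup generated by their images. Put $x_i=za_izv$. Let $V_i$ consist of the words $\square^{n_0}x_{i_0}\square^{n_1}x_{i_1}\cdots$ with $i_0=i$. In the infinite mode there are infinitely many blocks. In the finite mode there are finitely many, at least one, followed by $\square^\omega$.

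We have $\theta(\square x_i)=\theta(x_i)$, $\;\theta(vv)=\theta(v)$ and $\theta(vx_i)=\theta(v)$. It follows that, for any finite word $p$, each subformula is constant on $pV_i$. In the finite mode, it has its value on $px_i\square^\omega$. In the infinite mode, double each designated occurrence of $v$ after the first and regroup into factors $v\,\square^{n}x_j$. The value is then the one on $px_iv^\omega$.

*Holding.* The formula $\varphi$ distinguishes $V_0$ from $V_1$. Take a minimal subformula that does. All words in these sets begin with $\square$, so it has the form $K(f)$, where $f$ has one value $c$ on $V_0\cup V_1$.

Let $w_{ij}$ be the trace of $f$ on a block $x_i$ followed by a word of $V_j$. Let $y_ic'^{\,\omega}$, with $|y_i|=|x_i|$, be its trace on $x_i\square^\omega$. The traces of $f$ on $V_i$ are exactly the words of $T_i$. So $K$ holds a bit.

*Passing.* Take a minimal subformula that distinguishes $pV_0$ from $pV_1$ for some nonempty suffix $p$ of $x_0$ or $x_1$. There is one, since $\varphi$ does so for $p=\square$. It again has the form $K(f)$.

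By minimality, $f$ has one value $c$ on $\square V_0\cup\square V_1$, hence on $V_0\cup V_1$, and the words $w_{ij}$ defined above do not depend on $j$. The word $p$ cannot end with $v$, because $\theta(vx_0)=\theta(vx_1)$. Thus $p$ is a suffix of $v$. The feed on $p$ is then a common suffix $x$ of $w_0$ and $w_1$, and $K$ passes a bit.

It remains to exclude X and F as choices for $K$. Taking $n_0=2$ shows that X has neither property. For F, every word of $T_1$ is a suffix of a word of $T_0$. In a passing scheme, every word of $xT_1$ is likewise a suffix of a word of $xT_0$. As F is preserved by adding prefixes, it has neither property. So both modalities found belong to $O$. ∎

In particular, a complete operator set containing X and F has a complete subset with at most four further modalities.

## 7. Effectiveness and Computational Complexity

**Proof of Theorem 3.1.** The table is correct by Lemma 4.2 and Theorem 4.1. The first row is plainly decidable. The second is decidable by [16, Theorem 4.1], and the third by testing aperiodicity. For the last row, compute $M$ and $\Gamma$. Each equivalence has finitely many labelings, and each split increases the number of classes. So all sequences of splits can be searched. ∎

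The graph $\Gamma$ has size polynomial in $|M|$. A resolving sequence has fewer splits than the component has vertices, and a labeling can be verified in polynomial time. Hence condition (B) of Theorem 4.1 is in NP when $M$ and $N$ are given by multiplication tables.

**Proof of Theorem 3.2.** Hardness is Theorem 5.1. For the upper bound, enumerate the formulas of TL[$O$], translate them into LTL, and test each for equivalence with the given formula. ∎

Preugschat and Wilke ask how much larger a formula can become when it is rewritten into a fragment. For the fragments of Theorem 3.2 there is no computable bound, since such a bound would make this search terminate.

**Proof of Theorem 3.3.** Whether a scheme witnesses a property of $K$ depends only on the images of its words under the syntactic morphism of $K$. For passing, write $w_i=w'_ix$ and use the images of $w'_i$ and $x$. So it suffices to test finitely many schemes. Each test consists of inclusions between ω-regular languages. Theorem 6.1 now gives the algorithm. ∎

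## 8. Open Problems

1. The modality ♯ has no neutral letter, and its lock depends on this. Is expressibility decidable when the operators are X, F and finitely many LTL modalities with neutral letters?
2. Theorem 3.1 concerns strict future modalities. Does it extend to past modalities, or to non-strict operator sets such as {F} and {U}?
3. For which semigroups $N$ is the test of Theorem 4.1 NP-complete, and for which is separation by TL[$N$] decidable?

## References

1. A. Arnold. A syntactic congruence for rational ω-languages. *Theoret. Comput. Sci.* 39, 1985.
2. D. N. Babin and A. A. Letunovskii. About superposition capabilities for automata basis containing fixed additive of Boolean functions and delay automaton. *Intelligent Systems. Theory and Applications* 19(3), 2015.
3. N. Bezhanishvili, B. ten Cate, A. Ganguly and A. Meier. Modal fragments. arXiv:2603.05055.
4. O. Carton and M. Michel. Unambiguous Büchi automata. *Theoret. Comput. Sci.* 297, 2003.
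5. J. Cohen, D. Perrin and J.-É. Pin. On the expressive power of temporal logic. *J. Comput. System Sci.* 46, 1993.
6. Z. Ésik. Extended temporal logic on finite words and wreath product of monoids with distinguished generators. *BRICS Report Series* 9(47), 2002.
7. K. Etessami and Th. Wilke. An until hierarchy and other applications of an Ehrenfeucht–Fraïssé game for temporal logic. *Inform. and Comput.* 160, 2000.
8. H. Kamp. *Tense Logic and the Theory of Linear Order.* PhD thesis, UCLA, 1968.
9. K. Krohn and J. Rhodes. Algebraic theory of machines I. *Trans. Amer. Math. Soc.* 116, 1965.
10. D. Kuperberg. Positive first-order logic on words and graphs. arXiv:2201.11619.
11. S. Margolis, M. Sapir and P. Weil. Closed subgroups in pro-V topologies and the extension problem for inverse automata. *Internat. J. Algebra Comput.* 11, 2001.
12. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
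13. D. Perrin and J.-É. Pin. *Infinite Words.* Elsevier, 2004.
14. T. Place and M. Zeitoun. A generic characterization of generalized unary temporal logic and two-variable first-order logic. arXiv:2307.09349.
15. T. Place and M. Zeitoun. Adding successor: a transfer theorem for separation and covering. *ACM Trans. Comput. Log.* 21, 2020.
16. S. Preugschat and Th. Wilke. Effective characterizations of simple fragments of temporal logic using Carton–Michel automata. *Log. Methods Comput. Sci.* 9(2:08), 2013.
17. P. Stiffler. Extension of the fundamental theorem of finite semigroups. *Adv. Math.* 11, 1973.
18. B. Tilson. Categories as algebra. *J. Pure Appl. Algebra* 48, 1987.
19. P. Wolper. Temporal logic can be more expressive. *Inform. and Control* 56, 1983.
20. A. Yang, B. Veseli, C. Barloy, M. Cadilhac, A. Krebs, C. Paperman, H. Straubing and M. Hahn. Algebraic decomposition theory for transformer length generalization. arXiv:2608.13433.
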